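\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\qed}{\hspace{0.1in}\rule{1.5mm}{3.5mm}\medskip}
\newcommand{\proof}{\smallskip\noindent{\it Proof.} }
\newcommand{\bN}{{\mathbb N}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bE}{{\mathbb E}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bX}{{\bf X}}
\newcommand{\bH}{{\bf H}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cL}{{\cal L}}
\newcommand{\limo}{\lim_{\omega}}

\begin{document}

\title{Limits of Hypergraphs via Links and Quantiles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Elek and Szegedy that limits of
$k$-uniform hypergraphs are represented by hypergraphons. The hypergraphon is
obtained by composing $k$ conditional quantile functions. The inverse
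operation gives a short construction of their separable realizations.
\end{abstract}

\tableofcontents

\section{Introduction}

A convergent sequence of dense graphs has a limit object, a symmetric
measurable function of two variables (Lov\'asz--Szegedy \cite{LSz}). The main
theorem of Elek and Szegedy \cite{ES1} (see also \cite{ES2}) extends this to
$k$-uniform hypergraphs. It says that the limiting homomorphism densities of a
hypergraph sequence are the densities of an $S_k$-invariant function
$W:[0,1]^{2^k-1}\to\{0,1\}$, with one variable for each nonempty subset of
$\{1,\dots,k\}$.

Three kinds of proof are known. The proof in \cite{ES1} uses measure theory on
an ultraproduct, and its hardest step is an equivariant construction of
independent complements by a form of Maharam's lemma. Hoover's nonstandard
argument \cite{Hoo}, of which Towsner \cite{Tow} gives a brief account, rests
on a similar decomposition. Zhao \cite{Zhao} uses induction on $k$, with a
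weak regularity lemma, two counting lemmas, branching partitions and
martingale convergence. Finally, the theorem follows from the representation
of exchangeable arrays (Hoover \cite{Hoo}, Aldous \cite{Ald}, Kallenberg
\cite{Kal}), as explained by Austin \cite{Aus} and by Diaconis and Janson
\cite{DJ}. The work then lies in the representation theorem, which is proved
in \cite{Kal} and \cite{Aus} by induction on the rank, within a wider class of
arrays.

In this paper we give a direct proof of the third kind. We sample an infinite
random hypergraph, set aside infinitely many of its vertices as a pool, and
record the link of each set $A$ in the pool as one real number. The
conditional distribution of this number, given the links of all sets not
containing $A$, depends only on the links of the proper subsets of $A$. Hence
the links can be sampled one after the other by quantile functions, and this
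sampling rule is the hypergraphon.

The ingredients have earlier sources. The passage to an infinite random
hypergraph is Tao's correspondence principle \cite{Tao}. Lemma \ref{link} and
its proof are a form of his infinitary regularity lemma; the same comparison
of norms is Kallenberg's contraction lemma \cite[Lemma 1.3]{Kal}. Auxiliary
vertices go back to Aldous \cite{Ald}. The closest earlier work is Austin's
\cite[Theorems 2.9 and 3.17]{Aus} (see also \cite{Aus2}), which has both a
pool and level-by-level sampling from symmetric kernels. Our contribution is
to reduce this approach to a single pass: the links in one fixed pool already
serve as the hidden variables on all levels at once. There is then no
induction on $k$, no wider class of arrays, and no appeal to de Finetti's
theorem. Nor do we need ultraproducts, independent complements, regular
partitions or counting lemmas. The whole proof consists of Lemmas \ref{link},
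\ref{sampling} and \ref{limit} and the paragraph after Theorem \ref{main}.
Beyond elementary measure theory it quotes only Kolmogorov's extension theorem
and the existence of conditional distributions of real random variables.

In \cite{ES1} the theorem is phrased for a hypergraphon that comes from a
separable realization of the ultraproduct hypergraph. In Subsection
\ref{ultra} we prove this formulation as well, including the existence of the
realization. There an explicit formula, which inverts a quantile function,
takes the place of Maharam's lemma. That subsection is not needed for the
existence of limits.

\section{Analysis on infinite random hypergraphs}

\subsection{Exchangeable hypergraphs and their links}

Fix $k\geq1$. Let $\bN=\{1,2,\dots\}$ and $[n]=\{1,\dots,n\}$. We call
$R=\bZ\setminus\bN$ the {\bf pool}. A {\bf random hypergraph} is a family
$G=(G_e)$ of $\{0,1\}$-valued random variables indexed by the $k$-element sets
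$e\subset\bZ$. It is {\bf exchangeable} if $(G_{\pi(e)})$ has the same
distribution as $(G_e)$ for every injection $\pi:\bZ\to\bZ$. In this section
$G$ is exchangeable, and $A,B$ denote subsets of $\bN$ of size at most $k$,
possibly empty.

For each $0\leq r\leq k$ fix a list $R^r_1,R^r_2,\dots$ of the
$(k-r)$-element subsets of $R$. For $r=k$ the only entry is $\emptyset$. The
{\bf link} of an $r$-element set $A$ is the random number
$$Y_A=\sum_{j}3^{-j}\,G_{A\cup R^r_j}\in[0,1]\,.$$
Its ternary digits are the variables $G_e$ with $e\cap\bN=A$, so it generates
the same $\sigma$-algebra as they do. In particular $Y_\emptyset$ records the
restriction of $G$ to the pool, and for $|A|=k$ we have $G_A=1$ if and only if
$Y_A>0$.

\subsection{The Link Lemma}

\begin{lemma}[Link Lemma]\label{link}
If $A\neq\emptyset$ and $\xi$ is a bounded Borel function of $Y_A$, then
$$\bE(\xi\mid Y_B:B\not\supseteq A)=\bE(\xi\mid Y_B:B\subsetneq A)\,.$$
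\end{lemma}

\proof The two $\sigma$-algebras in question are
$$\cF=\sigma(G_e:e\not\supseteq A)\quad\mbox{and}\quad
\cF'=\sigma(G_e:e\not\supseteq A,\ e\subset A\cup R)\,.$$
By approximation in $L^2$ we may assume that $\xi$ depends on finitely many
digits of $Y_A$. Then it depends only on the $G_e$ with $e\subseteq T$, for
some finite set $T$ with $A\subseteq T\subset A\cup R$. Since $R$ is infinite,
there is a bijection $\pi:\bZ\to A\cup R$ fixing $T$ pointwise. The
substitution $G_e\mapsto G_{\pi(e)}$ preserves the joint distribution, leaves
$\xi$ unchanged, and maps the generators of $\cF$ onto those of $\cF'$. Hence
$\bE(\xi\mid\cF)$ and $\bE(\xi\mid\cF')$ have the same $L^2$-norm. As
$\cF'\subseteq\cF$,
$$\|\bE(\xi\mid\cF)-\bE(\xi\mid\cF')\|_2^2
=\|\bE(\xi\mid\cF)\|_2^2-\|\bE(\xi\mid\cF')\|_2^2=0\,,$$
as required. \qed

\subsection{Sampling by quantiles}

For $1\leq r\leq k$ let $D_r(z,\cdot)$ be the conditional distribution
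function of $Y_{[r]}$ given $(Y_B)_{B\subsetneq[r]}=z$ (see the Appendix).
Every bijection $s:[r]\to A$ extends to a permutation of $\bZ$ fixing $R$
pointwise. So by exchangeability, almost surely
\begin{equation}\label{kernel}
\bP(Y_A\leq t\mid Y_B:B\subsetneq A)
=D_r\big((Y_{s(B)})_{B\subsetneq[r]},\,t\big)\,.
\end{equation}
The left side does not involve $s$. Thus (\ref{kernel}) stays true when we
replace $D_r$ by its average over the action of $S_r$ on the coordinates of
$z$, and we do so. Then $D_r$ and its {\bf quantile function}
$$q_r(z,u)=\min\{t\in[0,1]:D_r(z,t)\geq u\}\qquad(0\leq u\leq1)$$
are $S_r$-invariant. They can therefore be applied to a family
$(z_B)_{B\subsetneq A}$ without choosing $s$. Note that $q_r(z,u)\leq t$ if
and only if $u\leq D_r(z,t)$; in particular $q_r$ is Borel.

For $y\in[0,1]$ and a family $u=(u_A)_{A\neq\emptyset}$ of numbers in $[0,1]$,
define
\begin{equation}\label{rec}
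Z_\emptyset(y,u)=y\,,\qquad
Z_A(y,u)=q_{|A|}\big((Z_B(y,u))_{B\subsetneq A},\,u_A\big)\,.
\end{equation}
Then $Z_A$ is a Borel function of $y$ and of the $u_B$ with $B\subseteq A$.
Since each $q_r$ is invariant, the recursion commutes with permutations of
$\bN$.

\begin{lemma}[Sampling Lemma]\label{sampling}
Let $U=(U_A)_{A\neq\emptyset}$ be independent uniform variables in $[0,1]$,
independent of $G$. For every $n$, the families $(Y_A)_{A\subseteq[n]}$ and
$(Z_A(Y_\emptyset,U))_{A\subseteq[n]}$ have the same distribution.
\end{lemma}

\proof List the sets $A\subseteq[n]$ in order of nondecreasing size. Both
families begin with $Y_\emptyset$. The sets preceding a nonempty $A$ include
all its proper subsets, and none of them contains $A$. So by Lemma \ref{link},
the tower property and (\ref{kernel}), the conditional distribution function
of $Y_A$ given its predecessors is $D_{|A|}((Y_B)_{B\subsetneq A},\cdot)$.
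Since $U_A$ is independent of the predecessors of $Z_A$, the conditional
distribution function of $Z_A$ given them is
$D_{|A|}((Z_B)_{B\subsetneq A},\cdot)$. The two sequences have the same first
term and the same transition rules, hence the same distribution. \qed

\section{Applications to Hypergraph Sequences}

\subsection{Homomorphism densities and random samples}

We identify a finite $k$-uniform hypergraph with its set of edges. If $K$ has
node set $[n]$ and $H$ has node set $X\neq\emptyset$, the {\bf homomorphism
density} $t(K,H)$ is the proportion of maps $[n]\to X$ that send every edge of
$K$ onto an edge of $H$. A sequence $\{H_i\}_{i=1}^\infty$ is {\bf convergent}
if $t(K,H_i)$ converges for each $K$. We write $\limo$ for the limit along a
fixed nonprincipal ultrafilter $\omega$ on $\bN$.

\begin{lemma}\label{limit}
For any sequence of $k$-uniform hypergraphs $H_i$ on finite sets $X_i$ there
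is an exchangeable random hypergraph $G$ whose restrictions to $R$ and to
$\bN$ are independent, and such that for every $K$
$$\bP(G_e=1\mbox{ for all }e\in K)=\limo t(K,H_i)\,.$$
\end{lemma}

\proof Let $\phi_i:\bZ\to X_i$ have independent uniform values, and let
$G^i_e$ be the indicator of $\phi_i(e)\in H_i$. Then $G^i$ is exchangeable,
its restrictions to $R$ and $\bN$ are independent, and it contains $K$ with
probability $t(K,H_i)$. The $\omega$-limits of the finite-dimensional
distributions of $G^i$ are consistent, so by Kolmogorov's theorem they define
a random hypergraph $G$. Exchangeability and independence are expressed by
polynomial identities between finite-dimensional probabilities, so they pass
to the limit. \qed

\subsection{The Limit Hypergraphon}

A {\bf hypergraphon} is a measurable $S_k$-invariant function
$W:[0,1]^{2^k-1}\to\{0,1\}$, where the coordinates are indexed by the nonempty
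subsets of $[k]$. For $K$ on $[n]$ choose a bijection $s_e:[k]\to e$ for each
edge $e$, and put
$$t(K,W)=\int\prod_{e\in K}
W\big((u_{s_e(A)})_{\emptyset\neq A\subseteq[k]}\big)\,du\,.$$
The integral has one variable $u_B\in[0,1]$ for each $B\subseteq[n]$ with
$1\leq|B|\leq k$.

\begin{theorem}[Main Theorem; Elek--Szegedy]\label{main}
For every sequence $\{H_i\}_{i=1}^\infty$ of finite $k$-uniform hypergraphs
there is a Borel hypergraphon $W$ such that
$$\limo t(K,H_i)=t(K,W)$$
for every finite $k$-uniform hypergraph $K$. In particular, if the sequence is
convergent, then $t(K,H_i)\to t(K,W)$ for every $K$.
\end{theorem}

\proof Take $G$ from Lemma \ref{limit} and the functions $Z_A$ from
(\ref{rec}). For $y\in[0,1]$ let $W_y(u)$ be the indicator of
$Z_{[k]}(y,u)>0$. Since (\ref{rec}) commutes with permutations, $W_y$ is a
Borel hypergraphon and
$$t(K,W_y)=\bP\big(Z_e(y,U)>0\mbox{ for all }e\in K\big)\,.$$
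Let $\nu$ be the distribution of $Y_\emptyset$. By Lemmas \ref{sampling} and
\ref{limit}, for every Borel set $I\subseteq[0,1]$,
$$\int_I t(K,W_y)\,d\nu(y)
=\bP\big(Y_\emptyset\in I,\ G_e=1\mbox{ for all }e\in K\big)
=\nu(I)\,\limo t(K,H_i)\,.$$
Hence $t(K,W_y)=\limo t(K,H_i)$ for $\nu$-almost every $y$. There are only
countably many $K$, so some $y$ works for all of them. \qed

\noindent{\bf Example:} For $k=2$ the hypergraphon is the indicator of
$$q_2\big((y,\,q_1(y,u_1),\,q_1(y,u_2)),\,u_{12}\big)>0\,.$$
Here $y$ is a typical graph on the pool, $u_1$ and $u_2$ select the
neighbourhoods of two new vertices in it, and $u_{12}$ decides whether they
are adjacent.

\medskip
\noindent{\bf Remark:} The variable $u_e$ occurs in just one factor of
$t(K,W)$. Integrating out the coordinate indexed by $[k]$ therefore gives the
other form of the limit in \cite{ES1}, an $S_k$-invariant function
$[0,1]^{2^k-2}\to[0,1]$.

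\subsection{The Ultraproduct Formulation}\label{ultra}

As in \cite{ES1}, assume now that $|X_1|<|X_2|<\dots$. Let $\bX$ be the
ultraproduct of the sets $X_i$. On any power of $X_i$ we write $\mu_i$ for the
normalized counting measure, and on any power of $\bX$ we write $\mu$ for the
Loeb measure (see the Appendix). Regard $H_i$ as a symmetric subset of $X_i^k$
and let $\bH=[H_i]\subseteq\bX^k$ be the ultraproduct of these sets. For a
tuple $x$, let $x_A$ be the subtuple indexed by $A$.

Let $\cL_r$ be the $\sigma$-algebra on $\bX^r$ generated by the preimages of
measurable subsets of $\bX^{r-1}$ under the $r$ maps that delete a coordinate;
$\cL_1$ is trivial. A {\bf cylinder set} in $X_i^r$ is a set
$T_1\cap\dots\cap T_r$, where membership in $T_j$ does not depend on the
$j$-th coordinate. Ultraproducts of cylinder sets are closed under finite
intersections and generate $\cL_r$ up to nullsets.

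\begin{definition}
A {\bf separable realization} of degree $r$ is a map
$$F:\bX^r\to[0,1]^{2^r-1}\,,\qquad
F(x)=\big(f_{|A|}(x_A)\big)_{\emptyset\neq A\subseteq[r]}\,,$$
where each $f_j:\bX^j\to[0,1]$ is symmetric, measurable, uniformly distributed
and independent of $\cL_j$.
\end{definition}

This is the notion of \cite{ES1}, where $\cL_r$ is called $\sigma([r])^*$ and
$l(A)$ is, up to nullsets, the $\sigma$-algebra generated by $f_{|A|}(x_A)$.
The hypergraphon $W_\bH$ of that paper is the indicator $\chi_Q$ below.

\begin{theorem}[Elek--Szegedy]\label{real}
\begin{description}
\item[(i)] There are a separable realization $F$ of degree $k$ and an
$S_k$-invariant measurable set $Q\subseteq[0,1]^{2^k-1}$ with
$\mu(F^{-1}(Q)\triangle\bH)=0$.
\item[(ii)] For every such $F$ and $Q$, and every $K$, we have
$\limo t(K,H_i)=t(K,\chi_Q)$.
\end{description}
\end{theorem}

The simplification lies in (i). The next lemma follows the random partition
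argument of \cite{ES1}, and the proof of (ii) follows their total independence
argument.

\begin{lemma}\label{noise}
For every measurable $g:\bX^r\to[0,1]$ there is a symmetric, uniformly
distributed $w:\bX^r\to[0,1]$ independent of the $\sigma$-algebra generated by
$\cL_r$ and $g$.
\end{lemma}

\proof For each rational $a\in[0,1]$ choose an internal set $[C^a_i]$ that
differs from $\{g\leq a\}$ by a nullset. Give the subsets of each $X_i$
independent uniform labels in $[0,1]$, and let $w_i(x)$ be the label of
$\{x_1,\dots,x_r\}$. Put $N=|X_i|$. For fixed $S\subseteq X_i^r$ and
$t\in[0,1]$, the quantity $\mu_i(S\cap\{w_i\leq t\})$ has mean $t\mu_i(S)$ and
is a sum of at most $N^r$ independent terms in $[0,r^r/N^r]$. By Hoeffding's
inequality it deviates from its mean by more than $\epsilon$ with probability
at most $2\exp(-2\epsilon^2N^r/r^{2r})$. There are at most $2^{rN^{r-1}}$
cylinder sets, and the product of these two bounds is summable over $N$. By
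the Borel--Cantelli lemma we can fix labels such that for all rational
$a,t\in[0,1]$,
$$\max_{T}\big|\mu_i(C^a_i\cap T\cap\{w_i\leq t\})
-t\,\mu_i(C^a_i\cap T)\big|\to0\qquad(i\to\infty)\,,$$
where $T$ runs over the cylinder sets. Let $w=\limo w_i$. The set
$\{w\leq t\}$ is the intersection of the sets $[\{w_i\leq t'\}]$ over rational
$t'>t$. Hence $\mu(S\cap\{w\leq t\})=t\mu(S)$ whenever $S$ is the intersection
of a set $\{g\leq a\}$ with an ultraproduct of cylinder sets. These sets $S$
include $\bX^r$, are closed under finite intersections, and generate the
required $\sigma$-algebra up to nullsets. \qed

\noindent{\bf Proof of Theorem \ref{real}.} (i) Let $v:\bX\to[0,1]$ be the
ultralimit of bijections $v_i:X_i\to\{1/|X_i|,2/|X_i|,\dots,1\}$. For almost
every $x\in\bX^r$ the numbers $v(x_1),\dots,v(x_r)$ are distinct, since two
values of $v_i$ are within $\epsilon$ with probability at most
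$2\epsilon+1/|X_i|$. We prove the following by induction on $r$.

\smallskip
{\it For every countable family $\cC=\{C_1,C_2,\dots\}$ of measurable subsets
of $\bX^r$ there is a separable realization $F$ of degree $r$ such that all
the $C_j$, and $v(x_1),\dots,v(x_r)$, are $\sigma(F)$-measurable up to
nullsets.}
\smallskip

Enlarge $\cC$ so that it is closed under permutations of the coordinates and,
if $r=1$, contains $\{v\leq t\}$ for all rational $t$. Let $\bar x$ be $x$
rearranged in increasing order of $v$. Put
$g(x)=\sum_j3^{-j}\chi_{C_j}(\bar x)$, with $g(x)=0$ if there is a tie. Then
$g$ is symmetric. Outside a nullset, $g(x)$ and $v(x_1),\dots,v(x_r)$
determine which sets $C_j$ contain $x$.

Let $D(x,\cdot)$ be the conditional distribution function of $g$ given
$\cL_r$. Since $g$, $\mu$ and $\cL_r$ are $S_r$-invariant, averaging makes $D$
symmetric in $x$. With $w$ from Lemma \ref{noise}, define the symmetric
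function
$$f_r(x)=(1-w(x))\,D(x,g(x)-)+w(x)\,D(x,g(x))\,.$$
Conditionally on $\cL_r$, the variable $w$ is uniform and independent of $g$,
so $f_r$ is the distributional transform of $g$ (see the Appendix). Thus $f_r$
is conditionally uniform, which means that it is uniform and independent of
$\cL_r$. Moreover, almost everywhere,
\begin{equation}\label{recover}
g(x)\leq t\quad\Longleftrightarrow\quad f_r(x)\leq D(x,t)\,.
\end{equation}
If $r=1$, then $D$ does not depend on $x$, and we are done. If $r>1$, the
functions $D(\cdot,t)$ with $t$ rational are measurable with respect to
countably many generators of $\cL_r$. These come from a countable family of
measurable subsets of $\bX^{r-1}$. The induction hypothesis for that family
gives $f_1,\dots,f_{r-1}$, which together with $f_r$ define $F$. Up to
nullsets, the functions $D(\cdot,t)$ and $v(x_j)$ are then
$\sigma(F)$-measurable. By (\ref{recover}) so is $g$, and hence so is every
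$C_j$. This completes the induction.

Taking $r=k$ and $\cC=\{\bH\}$ gives a Borel set $Q_0$ with
$\mu(F^{-1}(Q_0)\triangle\bH)=0$. As $F$ commutes with $S_k$ and $\bH$ is
symmetric, we may take for $Q$ the intersection of the images of $Q_0$ under
$S_k$.

\smallskip
(ii) We first show that the uniform variables $f_{|A|}(x_A)$ on $\bX^n$, where
$A\subseteq[n]$ and $1\leq|A|\leq k$, are independent. Take distinct such sets
$A_1,\dots,A_m$, with $A_m$ of largest size, and Borel sets
$I_1,\dots,I_m\subseteq[0,1]$. Choose internal sets $[C_{j,i}]$ equal to
$f_{|A_j|}^{-1}(I_j)$ up to nullsets. Let $p$ be the Lebesgue measure of
$I_m$, and put
$$\delta_i=\max_T|\mu_i(C_{m,i}\cap T)-p\,\mu_i(T)|\,,$$
the maximum being over cylinder sets. The ultraproduct of the maximizers lies
in $\cL_{|A_m|}$, so $\limo\delta_i=0$. Each $A_j$ with $j<m$ misses a point
of $A_m$. So if we fix the coordinates of $x\in X_i^n$ outside $A_m$, the
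conditions $x_{A_j}\in C_{j,i}$ $(j<m)$ define a cylinder set in the remaining
coordinates. Averaging over the fixed coordinates gives
$$\big|\mu_i(x_{A_j}\in C_{j,i}\mbox{ for all }j\leq m)
-p\,\mu_i(x_{A_j}\in C_{j,i}\mbox{ for all }j<m)\big|\leq\delta_i\,.$$
Independence follows by taking $\omega$-limits and using induction on $m$.
Therefore
\begin{align*}
\limo t(K,H_i)&=\mu\{x\in\bX^n:x_e\in\bH\mbox{ for all }e\in K\}\\
&=\mu\{x\in\bX^n:F(x_e)\in Q\mbox{ for all }e\in K\}=t(K,\chi_Q)\,,
\end{align*}
which proves the theorem. \qed

\section{Appendix on basic probability}

We state the standard facts used above. The last three are needed only in
Subsection \ref{ultra}. A {\bf distribution function} is a nondecreasing
right-continuous function $D:[0,1]\to[0,1]$ with $D(1)=1$. We write $D(t-)$
for its left limit, with $D(0-)=0$.

\medskip\noindent
\underline{Kolmogorov's extension theorem:} For a countable set $J$, every
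consistent family of distributions on the spaces $\{0,1\}^{J'}$, with
$J'\subseteq J$ finite, is the family of marginals of a unique distribution on
$\{0,1\}^J$ \cite[Chapter 6]{KalF}.

\medskip\noindent
\underline{Conditional distributions:} Let $\xi$ be a $[0,1]$-valued random
variable and let $\eta$ be a random element of an arbitrary measurable space.
There is a jointly measurable function $D(z,t)$, which is a distribution
function in $t$ for every $z$, such that
$$\bE(h(\eta,\xi)\mid\eta)=\int h(\eta,t)\,D(\eta,dt)$$
almost surely for every bounded measurable $h$
\cite[Theorems 6.3 and 6.4]{KalF}. Conditioning on a sub-$\sigma$-algebra is
the case where $\eta$ is the identity map.

\medskip\noindent
\underline{The distributional transform:} Let $\xi$ have distribution function
$D$, let $w$ be uniform and independent of $\xi$, and put
$f=(1-w)D(\xi-)+wD(\xi)$. Then $f$ is uniform, and almost surely $\xi\leq t$
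if and only if $f\leq D(t)$ (see \cite{Rus}). Indeed, let $q$ be the quantile
function of $D$ and let $U$ be uniform. Then $q(U)$ is distributed as $\xi$.
Given $q(U)=t$, the variable $U$ is uniform on $[D(t-),D(t)]$, which may be a
single point. So $(\xi,f)$ is distributed as $(q(U),U)$.

\medskip\noindent
\underline{Hoeffding's inequality:} A sum of at most $m$ independent variables
with values in $[0,c]$ deviates from its mean by more than $\epsilon$ with
probability at most $2\exp(-2\epsilon^2/(mc^2))$ \cite{Hoe}.

\medskip\noindent
\underline{Loeb measure:} The ultraproduct $\bX$ is $\prod_iX_i$ modulo
equality for $\omega$-almost all $i$, and $\bX^n$ is identified with the
ultraproduct of the sets $X_i^n$. Sets $C_i\subseteq X_i^n$ define the
{\bf internal set} $[C_i]$ of points whose $i$-th term lies in $C_i$ for
$\omega$-almost all $i$. The formula $\mu([C_i])=\limo\mu_i(C_i)$ extends to a
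probability measure on the $\sigma$-algebra generated by the internal sets,
and the Loeb measure is its completion. Every measurable set differs from an
internal set by a nullset \cite{Loeb}. It follows from the definition that
coordinate projections and permutations preserve $\mu$, and that pointwise
ultralimits of functions $X_i^n\to[0,1]$ are measurable.

\end{document}
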